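\documentclass[a4paper,onecolumn,12pt,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wA}{\omega_{\mathrm A}}
\newcommand{\wN}{\omega_{\mathrm N}}
\newcommand{\wC}{\omega_{\mathrm C}}
\newcommand{\wS}{\omega_{\mathrm S}}
\begin{document}

\title{Sharp Coupling Bounds from Energy Conditions\\ in a Modified Brans-Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent In the modified Brans-Dicke theory (MBDT), four-dimensional matter is induced by a five-dimensional Brans-Dicke vacuum. We determine for which couplings $\omega$ such a universe can accelerate forever, and which energy conditions its matter can then obey. Earlier answers rest on explicit homogeneous solutions. We first allow an arbitrary spatial geometry, with scalar fields that depend on time only and a variable deceleration parameter $-1\le q_*\le q\le-\delta<0$. We obtain four necessary and sufficient bounds as explicit functions of $q_*$. For $q_*=-1$ they are $\omega\le-5/4$ for acceleration, $\omega<-5/4$ for nontrivial matter obeying the null energy condition, and $\omega<-4/3$ for a shrinking extra dimension. If, in the last case, the matter is to obey the dominant condition and violate the strong one, the bound is $\omega<-3/2$. This excludes the present-day model proposed by Amani and Halpern throughout its range of couplings. With a growing extra dimension the same pattern of energy conditions does occur without ghosts, but it cannot persist. Finally, we prove that the first three thresholds remain valid on compact slices with no spatial symmetry of the metric or the scalar fields, provided that the effective gravitational coupling is monotonic.
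\end{abstract}

\maketitle
\tableofcontents

\section{\label{sec:1}Introduction}
General relativity takes both the strength of gravity and the matter content of the universe as given. Brans and Dicke (BD), guided by Mach's principle, turned the first into a dynamical scalar field \cite{BD}. Wesson, building on Kaluza's fifth dimension \cite{Kaluza}, proposed to derive the second from geometry: an empty five-dimensional (5D) world appears to contain matter when it is described in four dimensions (4D) \cite{Wesson}.

Applying Wesson's idea to a 5D BD vacuum gives the modified Brans-Dicke theory (MBDT), in which both matter and a scalar potential are induced \cite{Aguilar,PdL,Rasouli2014}. One hopes that such a theory can deliver three things together: accelerated expansion, matter that respects the energy conditions, and an extra dimension that shrinks out of sight, as in the model of Chodos and Detweiler \cite{Chodos}.

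These hopes have been tested on explicit solutions. Ponce de Leon found flat isotropic power laws that accelerate with induced dust \cite{PdL}. Bahrehbakhsh, Farhoudi and Shojaie tabulated the flat isotropic solutions that obey the weak energy condition \cite{BFS}. Bianchi type I solutions were obtained in Ref.~\cite{Rasouli2011}, and curved isotropic and Kantowski-Sachs solutions in Refs.~\cite{Rasouli2016,Rasouli2023}. Amani and Halpern examined the strong, weak and dominant conditions for Bianchi type I \cite{AH}. For $-3/2<\omega<-1$ they proposed an accelerating universe with a shrinking extra dimension in which only the strong condition fails.

Explicit solutions cannot tell us whether curvature, shear or inhomogeneity would enlarge the allowed couplings, and the general theorems known to us address other questions. The Bakry-\'Emery theorems for BD gravity concern incompleteness and splitting \cite{Woolgar,WW}. The no-go theorems for extra dimensions concern Einstein-frame acceleration under energy conditions in the bulk \cite{Wesley,Tonioni}.

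Here we find the allowed couplings without solving the field equations. There are four thresholds. For flat isotropic solutions, the values of the first three can be read from the formulas of Refs.~\cite{PdL,BFS}. What is new is that they bound every spatial geometry and, under a monotonicity assumption, fully inhomogeneous compact universes, with no smallness condition on the data. The fourth threshold appears to be new even for Bianchi type I. It decides exactly when the universe sought in Ref.~\cite{AH} exists.

Section~\ref{sec:2} sets out the field equations, and section~\ref{sec:3} translates the energy conditions. Section~\ref{sec:4} states and proves the bounds and compares them with the present universe.

\section{\label{sec:2}Modified Brans-Dicke theory (MBDT)}
The 5D vacuum BD equations are
\begin{equation}
R^{[5]}_{ab}=\frac{\nabla_a\nabla_b\varphi}{\varphi}+\omega\frac{\nabla_a\varphi\nabla_b\varphi}{\varphi^2}\;,\qquad \nabla^c\nabla_c\varphi=0\;.
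\end{equation}
We impose both for every $\omega$, including $\omega=-4/3$, where the second does not follow from the action. Let $\dd S^2=\dd s^2+h^2\dd l^2$, where the 4D metric and the positive functions $\varphi$ and $h$ are smooth and independent of $l$. With $\D$ the 4D covariant derivative, the equations reduce to \cite{Qiang,PdL}
\begin{gather}
R_{\alpha\beta}=\frac{\D_\alpha\D_\beta h}{h}+\frac{\D_\alpha\D_\beta\varphi}{\varphi}+\omega\frac{\D_\alpha\varphi\,\D_\beta\varphi}{\varphi^2}\;,\label{ric}\\
\D^\alpha(h\,\D_\alpha\varphi)=0\;,\qquad \D^\alpha(\varphi\,\D_\alpha h)=0\;.\label{waves}
\end{gather}
Put $k=-(\omega+1)$. The induced energy-momentum tensor and potential are defined by \cite{PdL,AH}
\begin{equation}
T_{\alpha\beta}=\frac{\varphi}{h}\D_\alpha\D_\beta h+\frac12 g_{\alpha\beta}V\;,\qquad
\frac{\dd V}{\dd\varphi}=2k\,\frac{\D_\gamma h\,\D^\gamma\varphi}{h\varphi}\;.\label{T}
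\end{equation}

We take $\dd s^2=-\dd t^2+g_t$ for $t\ge1$, where $g_t$ is any family of Riemannian metrics on a connected three-manifold $\Sigma$. The local mean scale factor $a$ is defined through the volume element, $\dd\mu_t=a^3\dd\mu_1$. We set $H=\dot a/a>0$, $q=-a\ddot a/\dot a^2$ and $\epsilon=1+q$. The principal expansion rates are written as $H_i=(1+s_i)H$, so that $\sum_i s_i=0$, and the shear is measured by $\sigma=\sum_i s_i^2$.

A prime denotes $H^{-1}\partial_t$, the derivative with respect to $\ln a$ along a comoving world line. Define
\begin{equation}
x=\varphi'/\varphi\;,\qquad y=h'/h\;,\qquad z=-x-y\;.
\end{equation}
The effective gravitational coupling is $G\propto1/(\varphi h)$ \cite{Qiang}, so $\dot G/G=zH$.

Raychaudhuri's equation gives $R_{tt}=H^2(3q-\sigma)$. The $tt$ component of the right side of (\ref{ric}) is $H^2(\epsilon z-z'+y^2-kx^2)$. Hence every solution, with or without symmetry, obeys
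\begin{equation}
z'=3-\epsilon(3-z)+\sigma+y^2-kx^2\;.\label{ray}
\end{equation}

We call a solution \emph{uniform} if $\varphi$ and $h$ depend on $t$ only. Nothing is assumed about $g_t$, so all Bianchi types and the Kantowski-Sachs models are included. If both scalars are constant, (\ref{ray}) gives $3q=\sigma\ge0$, and we discard this case. Otherwise (\ref{waves}) shows that $H$ depends on $t$ only, and that $a^3\varphi hHx$ and $a^3\varphi hHy$ are constant. Therefore
\begin{equation}
(x,y,z)'=(z-2+q)\,(x,y,z)\;,\label{flow}
\end{equation}
and comparison with (\ref{ray}) gives
\begin{equation}
3q=\sigma+3z+\omega x^2-2xy\;.\label{q}
\end{equation}
The spatial curvature appears in neither relation.

For a uniform solution, $T_{\alpha\beta}$ is diagonal in the principal frame. Its energy density, directional pressures and potential satisfy
\begin{gather}
\rho=-\varphi H^2y(x+3)-\tfrac12V\;,\qquad P_i=-\varphi H^2y(1+s_i)+\tfrac12V\;,\nonumber\\
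V'=-2k\varphi H^2x^2y\;.\label{rhoP}
\end{gather}
Differentiating $\rho$ with the help of (\ref{flow}) and (\ref{q}) gives the conservation law
\begin{equation}
\rho'=\varphi H^2y\,(3x+12+\sigma)=-\sum\nolimits_i(1+s_i)(\rho+P_i)\;.\label{cons}
\end{equation}

Most of our examples are generalized Kasner solutions \cite{Rasouli2011}. Choose constants $q\ge-1$, $y$ and $s_i$, and set
\begin{equation}
x=q-2-y\;,\quad H=a^{-\epsilon}\;,\quad \varphi=a^x\;,\quad h=a^y\;,\quad g_t=\sum\nolimits_i a^{2(1+s_i)}\dd\theta_i^2\;.
\end{equation}
Then $a^3\varphi hH=1$, so (\ref{waves}) and the spatial components of (\ref{ric}) hold. The mixed components vanish. The only remaining equation is (\ref{ray}), which becomes
\begin{equation}
kx^2=3-\epsilon^2+\sigma+y^2\;.\label{kas}
\end{equation}
For $q>-1$ these are the power laws of Ref.~\cite{AH}, with exponents $p_0=x/\epsilon$, $p_i=(1+s_i)/\epsilon$ and $p_4=y/\epsilon$.

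\section{\label{sec:3}Energy conditions}
We apply the standard energy conditions \cite{HE} to the tensor (\ref{T}). The null condition comes first, because each of the others implies it and it does not involve $V$.

\subsection{Null energy condition (NEC)}
The NEC states that $\ell^\alpha\ell^\beta\D_\alpha\D_\beta h\ge0$ for all null vectors $\ell^\alpha$. This makes sense for every solution of (\ref{ric}) and (\ref{waves}), whether or not the equation for $V(\varphi)$ can be integrated. We say that the NEC holds \emph{nontrivially} at an event if it holds there and $T_{\alpha\beta}$ is not proportional to $g_{\alpha\beta}$. For uniform solutions the NEC reads
\begin{equation}
\rho+P_i=-\varphi H^2y\,(x+4+s_i)\ge0\;,\qquad i=1,2,3\;.\label{nec}
\end{equation}

Without symmetry, the NEC gives an integral bound. Suppose that $\Sigma$ is compact without boundary, that $\D h$ is timelike and that $\dot h>0$. Write $\D^\alpha h=-Ln^\alpha$, with $L>0$ and $n^\alpha$ a unit vector, and complete $n$ to an orthonormal frame $(n,e_i)$. Summing the NEC over the six null vectors $n\pm e_i$ gives $\D^\alpha\D_\alpha h+4n^\alpha n^\beta\D_\alpha\D_\beta h\ge0$. The current $J^\alpha=-L^{-4}\D^\alpha h$ therefore satisfies
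\begin{equation}
\D_\alpha J^\alpha=-L^{-4}\left(\D^\alpha\D_\alpha h+4n^\alpha n^\beta\D_\alpha\D_\beta h\right)\le0\;.
\end{equation}
Thus $\int_\Sigma\dot hL^{-4}\dd\mu_t$ does not increase. Since $L\le\dot h$,
\begin{equation}
\int_\Sigma a^3\,\dot h^{-3}\,\dd\mu_1\le C\qquad\text{for all }t\ge1\;.\label{flux}
\end{equation}
Here and below, $C$ denotes positive constants that may depend on the solution but not on the event.

\subsection{Strong energy condition (SEC)}
For uniform solutions, the SEC consists of (\ref{nec}) and
\begin{equation}
\rho+\sum\nolimits_iP_i=-\varphi H^2y\,(x+6)+V\ge0\;.\label{sec}
\end{equation}
Adding a constant to $V$ changes this inequality without changing the geometry, so the constant must be fixed. Whenever it matters, we require $V\to0$ as $t\to\infty$. For Kasner solutions with $p_0<2$ this is the choice made in Refs.~\cite{PdL,Rasouli2011,AH}.

\subsection{Weak and dominant energy conditions (WEC and DEC)}
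The WEC adds $\rho\ge0$ to (\ref{nec}), and the DEC requires $\rho\ge|P_i|$. We call the induced matter \emph{dark-energy-like} at an event if the NEC holds there and the SEC fails. In that case $2\rho>\sum_j(\rho+P_j)\ge\rho+P_i\ge0$, so the WEC and DEC hold automatically. This is exactly the pattern sought in Ref.~\cite{AH}.

For Kasner solutions all four conditions are explicit. Put $b=q+2$ and $\Delta=2\epsilon-x=y+b+2$, so that $\varphi H^2=a^{-\Delta}$. If $\Delta\ne0$ and $V\propto a^{-\Delta}$, then (\ref{cons}) and (\ref{nec}) give, in units of $\varphi H^2$,
\begin{gather}
\rho+P_i=y(y-b-s_i)\;,\qquad \rho=\frac{y\,[3(y-b)-\sigma]}{\Delta}\;,\nonumber\\
\rho+\sum\nolimits_iP_i=\frac{y\,[3(y^2-b^2)+2\sigma]}{\Delta}\;.\label{kasT}
\end{gather}
If $\Delta<0$, then $y<0$ and $\rho<0$. If $\Delta=0$, then (\ref{cons}) gives $\rho\to-\infty$. The requirement $V\to0$ therefore discards no expanding solution of Ref.~\cite{AH} that obeys the WEC at late times.

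\section{\label{sec:4}Validity of the induced energy-momentum tensor in accelerating universes}
Fix $-1\le q_*<0$. We call a solution \emph{accelerating} if, for some $\delta>0$,
\begin{equation}
H>0\quad\text{and}\quad q_*\le q\le-\delta\qquad\text{on }[1,\infty)\times\Sigma\;.\label{acc}
\end{equation}
The history before $t=1$ is unrestricted. Along each comoving world line $H$ does not increase and $\dot a$ increases, so $a\to\infty$. We write $\epsilon_*=1+q_*\in[0,1)$ and $z_*=2-q_*\in(2,3]$. The four thresholds are defined in Table~\ref{tab:1}.

\begin{table}[h]
\caption{\label{tab:1}The sharp thresholds for $\omega$. Each decreases as $q_*$ increases. The value $-0.558$ is the estimate of the present deceleration parameter used in Ref.~\cite{AH}.}
\begin{ruledtabular}
\begin{tabular}{llccc}
Requirement & Threshold & $q_*=-1$ & $q_*=-0.558$ & $q_*\to0$\\
\colrule
Acceleration & $\wA=-2+\dfrac{(2-q_*)^2}{6(1-q_*)}$ & $-5/4$ & $-1.300$ & $-4/3$\\[10pt]
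with NEC & $\wN=-\dfrac{11+q_*}{8}$ & $-5/4$ & $-1.305$ & $-11/8$\\[10pt]
with $\dot h<0$ & $\wC=-\dfrac{6(1-q_*)}{(2-q_*)^2}$ & $-4/3$ & $-1.429$ & $-3/2$\\[10pt]
with $\dot h<0$, DEC, no SEC & $\wS=-1-\dfrac{(4+q_*)^2}{2(2-q_*)^2}$ & $-3/2$ & $-1.905$ & $-3$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{\label{sec:4.1}Exact ranges for an arbitrary spatial geometry}
\noindent\textbf{Result 1.} The following statements hold for accelerating uniform solutions.

\medskip\noindent$\bullet$\quad(A) Such a solution exists if and only if $\omega\le\wA$.

\noindent$\bullet$\quad(N) One that obeys the NEC nontrivially at some event exists if and only if $\omega<\wN$.

\noindent$\bullet$\quad(C) One with $\dot h<0$ exists if and only if $\omega<\wC$.

\noindent$\bullet$\quad(S) One with $\dot h<0$ and $V\to0$, whose matter is dark-energy-like at some event, exists if and only if $\omega<\wS$.

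\medskip\noindent In each allowed range, a Kasner solution with $q=q_*$ has the stated property at all events. It can be chosen to obey the WEC in case (N), and the DEC in cases (C) and (S).

\medskip We begin the proof by showing that
\begin{equation}
2+\delta\le z\le z_*\qquad\text{for all }t\ge1\;.\label{trap}
\end{equation}
Suppose that $z<2+\delta$ at some time. By (\ref{flow}), from then on $z$ either stays nonpositive, or stays positive and decreases. In both cases $z-2+q$ stays below a negative constant, so $x$, $y$ and $z$ tend to zero. Then (\ref{q}) gives $\liminf q\ge0$, contrary to (\ref{acc}). If instead $z>z_*$ at some time, then $z'\ge z(z-z_*)$ makes $z$ diverge at a finite value of $a$, hence at a finite time. This proves (\ref{trap}).

By (\ref{flow}), the ratio $\kappa=(\omega x^2-2xy)/z^2$ is constant. It is the effective 4D coupling introduced for isotropic models in Ref.~\cite{BFS}. The function $6(z-1)/z^2$ decreases for $z\ge2$ and equals $-\wC$ at $z_*$. Equations (\ref{flow}) and (\ref{q}), with $\sigma\ge0$, therefore give
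\begin{equation}
z'\ge\frac{z^3}{3}\left[\kappa+\frac{6(z-1)}{z^2}\right]\ge\frac{z^3}{3}(\kappa-\wC)\;.
\end{equation}
Since $z$ is bounded, $\kappa\le\wC$. In particular $x\ne0$, and $r=-z/x$ is a nonzero constant. In terms of $r$,
\begin{equation}
y=\frac{1-r}{r}\,z\;,\qquad \omega=-2+2r+\kappa r^2\le\Omega(r)\equiv-2+2r+\wC r^2\;.\label{Om}
\end{equation}
The concave parabola $\Omega$ has its maximum at $r_{\mathrm A}=-1/\wC$. From $2<z_*\le3$ we have $1/2<z_*/4\le r_{\mathrm A}\le3/4$. Substitution gives
\begin{equation}
\Omega(r_{\mathrm A})=\wA\;,\qquad\Omega(z_*/4)=\wN\;,\qquad\Omega(1)=\wC\;.
\end{equation}
The point $z_*/4$ is closer to $r_{\mathrm A}$ than $1$ is, so $-3/2<\wC<\wN\le\wA\le-5/4$.

Necessity in (A) is now immediate, and it implies $k>0$. For (C), $y<0$ means $r>1$ or $r<0$, and in both cases $\Omega(r)<\wC$. For (N), summing (\ref{nec}) gives $y(x+4)<0$ at the event in question. If $y<0$, then $\omega<\wC<\wN$. If $y>0$, then $x<-4$ there, so $0<r<z_*/4$ and $\omega<\wN$.

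For (S) we must control the potential. Put $\Gamma=\varphi H^2xy$. By (\ref{flow}) and (\ref{rhoP}),
\begin{equation}
\Gamma'=(x+2z-6)\,\Gamma\;,\qquad V'=-2kx\,\Gamma\;.\label{Gam}
\end{equation}
For $r>0$, $\Gamma$ decays at least as a power of $a$, so the choice $V\to0$ is always available. Suppose now that $y<0$, $V\to0$ and $\omega\ge\wS$. The last condition means $2k\le\beta^2$, where $\beta=6/z_*-1\in[1,2)$.

If $r<0$, then $-3<\omega<-2+2r$. Hence $|r|<1/2$ and $x>4$, and (\ref{Gam}) makes $\Gamma$ and $V$ diverge. This is excluded, so $r>1$. Then $-z<x<0$ and $\Gamma>0$, and
\begin{equation}
-\frac{\Gamma'}{|x|\,\Gamma}=1+\frac{6-2z}{|x|}\ge\frac6z-1\ge\beta\;.
\end{equation}
Integrating to the infinite future gives
\begin{equation}
-V=2k\int_{\ln a}^\infty|x|\,\Gamma\,\dd\ln\tilde a\le\frac{2k}{\beta}\,\Gamma\le\beta\,\Gamma\;.
\end{equation}
By (\ref{sec}), $\rho+\sum_iP_i=(6/|x|-1)\Gamma+V>\beta\Gamma+V\ge0$ at every event. The NEC thus implies the SEC, which proves necessity in (S).

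For sufficiency, take the isotropic Kasner solutions with $q=q_*$ and $x=-z_*/r$, where $r>0$. They have $\kappa=\wC$, so $\omega=\Omega(r)$. They also have $\Delta>0$, and (\ref{kasT}) gives $P=w\rho$ with $w=(y+\epsilon_*)/3$.

\medskip\noindent$\bullet$\quad The values $r\ge r_{\mathrm A}$ cover all $\omega\le\wA$. This settles (A).

\noindent$\bullet$\quad The values $r>1$ cover all $\omega<\wC$. Here $-z_*<y<0$, $\rho>0$ and $-1<w<1/3$, so the DEC holds. This settles (C).

\noindent$\bullet$\quad The values $0<r<z_*/4$ cover $-2<\omega<\wN$. Here $y>b$, $\rho>0$ and $w>1/3$, so the WEC and SEC hold, as does the DEC when $r\ge1/2$. Together with the previous family this settles (N).

\medskip For (S), take $q=q_*$, $(s_1,s_2,s_3)=(b,-b/2,-b/2)$ and $y=-m$, with $0<m<z_*$. Then $\Delta>0$, and all three ordinary directions expand. In the units of (\ref{kasT}),
\begin{equation}
\rho+P_i=m(m+b+s_i)>0\;,\qquad \rho+\sum\nolimits_iP_i=-\frac{3m^3}{\Delta}<0\;,
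\end{equation}
so the matter is dark-energy-like. The constraint (\ref{kas}) gives
\begin{equation}
k=\frac{m^2+\frac12(4+q_*)^2}{(z_*-m)^2}\;,
\end{equation}
which takes every value above $\beta^2/2$. This covers all $\omega<\wS$ and completes the proof of Result~1.

\subsection{\label{sec:4.2}A growing extra dimension}
If $h$ is constant and $V\to0$, the induced matter vanishes. It remains to see whether a growing $h$ avoids statement (S).

\medskip\noindent\textbf{Result 2.} In an accelerating uniform solution with $\dot h>0$ and $V\to0$, the matter cannot be dark-energy-like at all late times on a comoving world line. However, for every $\omega$ with $-2-15/(16\wC)<\omega<\wN$, there is such a solution whose matter is dark-energy-like during an interval of time.

\medskip For the first claim, (\ref{cons}) gives
\begin{equation}
(a^2\rho)'=a^2\left[\varphi H^2y\,\sigma-\Big(\rho+\sum\nolimits_iP_i\Big)\right]\;.
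\end{equation}
Dark-energy-like matter would make $a^2\rho$ positive and increasing. But $V'<0$ and $V\to0$ imply $V>0$, so $\rho\le C\varphi$ by (\ref{rhoP}) and (\ref{trap}). Since $x=-z-y<-2-\delta$, we obtain $a^2\rho\le Ca^{-\delta}$, a contradiction.

For the second claim we use closed isotropic solutions of a known type \cite{MW,Rasouli2016}. Let $\gamma=1-2/q_*\ge3$, so that $\wC=-\frac32(1-\gamma^{-2})$. For $0<\chi<\pi/2$ set $F=\cot^\gamma\chi$ and
\begin{equation}
\dd s^2=\frac{\sin2\chi}{F}\left(-\dd\chi^2+g_{S^3}\right)\;,\quad\varphi=F^{1/r}\;,\quad h=F^{1-1/r}\;,\quad\omega=\Omega(r)\;,\label{closed}
\end{equation}
where $g_{S^3}$ is the unit round metric. In terms of $\tilde g=Fg$, equations (\ref{ric}) and (\ref{waves}) become $\tilde R_{\alpha\beta}=(\wC+\frac32)\,\partial_\alpha\ln F\,\partial_\beta\ln F$ and $\tilde\Box\ln F=0$. They hold because $\partial_\chi\ln F=-2\gamma/\sin2\chi$, and the only nonzero Ricci component is $\tilde R_{\chi\chi}=6/\sin^22\chi$.

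Since $\gamma\ge3$, cosmic time diverges as $\chi\to\pi/2$. The quantity $z=2\gamma/(\gamma+\cos2\chi)$ increases to $z_*$. By (\ref{q}), $q=z+\wC z^2/3$, which changes sign at $z=3r_{\mathrm A}$ and then decreases to $q_*$. Choose $3r_{\mathrm A}/4<r<z_*/4$, which covers the stated range of $\omega$ and gives $y>0$. Place $t=1$ at any moment with $3r_{\mathrm A}<z<4r$.

When $z$ passes $4r$, (\ref{nec}) shows that $\rho+P$ changes from negative to positive. Afterwards $\rho$ decreases strictly to zero by (\ref{cons}), so $\rho>0$ at the crossing. Just after the crossing we therefore have $\rho+P>0$ and $\rho+3P<0$, which proves Result~2.

For example, $q_*=-2/3$ gives the range $-4/3<\omega<-31/24$. It satisfies the condition $\omega>-4/3$ for the absence of a 5D ghost \cite{BFS}.

\subsection{\label{sec:4.3}Universes without symmetry}
We now let $\varphi$, $h$ and $g_t$ depend arbitrarily on position.

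\medskip\noindent\textbf{Result 3.} Let $\Sigma$ be compact without boundary. Consider an accelerating solution in which $\partial_t(\varphi h)$ does not take both signs.

\medskip\noindent$\bullet$\quad(A) The coupling satisfies $\omega\le\wA$.

\noindent$\bullet$\quad(N) If $\D h$ is timelike everywhere and the NEC holds everywhere, then $\omega\le\wN$.

\noindent$\bullet$\quad(C) If $\dot h\le0$ everywhere, then $\omega\le\wC$.

\medskip\noindent None of these thresholds can be lowered.

\medskip The last sentence follows by placing the Kasner examples of Result~1 on a torus. To prove the bounds we need a substitute for (\ref{flow}). Put $W=a^3\varphi h$. The sum of the two equations (\ref{waves}) is $\D^\alpha\D_\alpha(\varphi h)=0$, so the charge
\begin{equation}
Q=\int_\Sigma WHz\,\dd\mu_1\label{Q}
\end{equation}
is constant. Also $\partial_t(1/H)=\epsilon\in[\epsilon_*,1)$. By compactness,
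\begin{equation}
\dot a\ge1/C\;,\qquad a\ge t/C\;,\qquad 1/H\le Ct\;,\qquad\text{and}\quad H\le C/t\ \text{ if }\epsilon_*>0\;.\label{rates}
\end{equation}

Suppose that one of the bounds fails. Then $k<k_*$, where $k_*$ is $-1-\wA$, $-1-\wN$ or $-1-\wC$, and in each case $0<k_*<1/2$. We use (\ref{ray}) only through the inequality
\begin{equation}
z'\ge3-\epsilon(3-z)+y^2-k(y+z)^2\;.\label{ineq}
\end{equation}
It remains true when $k$ is increased, so we may assume $0<k<k_*$. We derive a contradiction in four steps.

\medskip\noindent\emph{Step 1: the sign and size of $z$.} Minimizing (\ref{ineq}) over $y$ gives
\begin{equation}
z'\ge3-\epsilon(3-z)-\lambda z^2=z(1-\lambda z)-q(3-z)\;,\label{lam}
\end{equation}
with $\lambda=k/(1-k)$. Hence there is $z_0>0$ such that $z'\ge\delta$ whenever $|z|\le z_0$.

Suppose that $z\le0$ everywhere. Then $z<-z_0$ everywhere, since otherwise $z$ would later become positive. Moreover $\varphi h$ does not decrease, so (\ref{Q}) and (\ref{rates}) give $-Q\ge t^2/C$. This is impossible. By the sign hypothesis, therefore, $z\ge0$ everywhere and $Q>0$.

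In case (C) we have $y\le0\le z$, so $y^2-k(y+z)^2\ge-kz^2$. In that case we use (\ref{lam}) with the better value $\lambda=k$.

Now let $0<z_1\le2$ satisfy $\lambda z_1\le1$. Then (\ref{lam}) gives $z'\ge\delta$ for $0\le z\le z_1$. Since $a\to\infty$ uniformly, there is a time $t_1$ such that
\begin{equation}
z\ge z_1\qquad\text{on }[t_1,\infty)\times\Sigma\;.\label{z1}
\end{equation}

\noindent\emph{Step 2: a decaying quantity.} For constants $\nu\ge0$ and $0<\zeta\le1$ to be chosen, define
\begin{equation}
X=\frac{a}{hH}\;,\qquad M=\frac{WH\,X^{-\nu}}{z-\zeta}\;.
\end{equation}
We will have $z_1\ge(3+\zeta)/2$, so $M>0$ for $t\ge t_1$. Along each comoving world line,
\begin{equation}
(\ln M)'=3-z-\epsilon+\nu(y-1-\epsilon)-\frac{z'}{z-\zeta}\;.
\end{equation}
Insert (\ref{ineq}) or (\ref{lam}). In the resulting upper bound the coefficient of $\epsilon$ is $-1-\nu+(3-z)/(z-\zeta)$, which is nonpositive for $z\ge(3+\zeta)/2$. We may therefore replace $\epsilon$ by $\epsilon_*$.

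In cases (A) and (C), the assumption $k<k_*$ is equivalent to
\begin{equation}
\lambda<\lambda_*\equiv-1-\wC=\frac{3-\epsilon_*^2}{z_*^2}\;,
\end{equation}
and $\lambda_*<1/2$. Choose
\begin{equation}
z_1=2\;,\qquad\nu=0\;,\qquad\zeta=3-2\lambda_*z_*=1-\frac{2\epsilon_*(1-\epsilon_*)}{z_*}\;.
\end{equation}
Then
\begin{align}
(z-\zeta)(\ln M)'&\le-(z-\zeta)(z-z_*)-3+\epsilon_*(3-z)+\lambda z^2\nonumber\\
&=-(1-\lambda_*)(z-z_*)^2-(\lambda_*-\lambda)z^2\;.\label{sq1}
\end{align}

In case (N), $\dot h$ has a fixed sign. If it is negative, case (C) applies and gives $\omega\le\wC<\wN$. So let $y>0$. Here $k_*=(2+\epsilon_*)/8$, and $\lambda<(2+\epsilon_*)/(6-\epsilon_*)$. Choose
\begin{equation}
z_1=2-\frac{\epsilon_*}{2}\;,\qquad\nu=\frac{\epsilon_*}{2}\;,\qquad\zeta=1-\epsilon_*\;.
\end{equation}
The condition $\lambda z_1\le1$ holds because $(2+\epsilon_*)z_1<5<6-\epsilon_*$. With $u=z-z_*$ and $v=y-1-\epsilon_*$, we have $z-\zeta=2+u$ and $y+z=4+u+v$. Inequality (\ref{ineq}) gives
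\begin{align}
(z-\zeta)(\ln M)'&\le(2+u)\left(\frac{\epsilon_*v}{2}-u\right)-3+\epsilon_*(\epsilon_*-u)\nonumber\\
&\qquad-(1+\epsilon_*+v)^2+k(4+u+v)^2\nonumber\\
&=-\frac{1-\epsilon_*}{4}(u+v)^2-\frac{4+\epsilon_*}{8}(u-v)^2-(k_*-k)(y+z)^2\;.\label{sq2}
\end{align}

The right sides of (\ref{sq1}) and (\ref{sq2}) are at most $-\eta z^2$ for a constant $\eta>0$. As $z^2/(z-\zeta)\ge z\ge1$, it follows that $(\ln M)'\le-\eta$. By compactness of the slice $t=t_1$, we have $M\le Ca^{-\eta}\le Ct^{-\eta}$. Thus, in all cases,
\begin{equation}
\frac{WH}{z}\le C\,t^{-\eta}X^\nu\qquad\text{for }t\ge t_1\;.\label{decay}
\end{equation}

\noindent\emph{Step 3: the integral of $X^\nu$ is bounded.} This is trivial if $\nu=0$. Otherwise we are in case (N) with $\epsilon_*>0$ and $\dot h>0$. For $t\ge2$ we have $h(t)\ge\int_{t/2}^t\dot h\,\dd\tau$, so Jensen's inequality gives
\begin{equation}
\left(\frac{t}{2h(t)}\right)^3\le\frac2t\int_{t/2}^t\dot h^{-3}\,\dd\tau\;.
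\end{equation}
By (\ref{rates}), $1/H\le Ct$ and $a(t)\le Ca(\tau)$ for $t/2\le\tau\le t$. The NEC bound (\ref{flux}) now yields
\begin{equation}
\int_\Sigma X^3\,\dd\mu_1\le\frac Ct\int_{t/2}^t\int_\Sigma a^3\dot h^{-3}\,\dd\mu_1\,\dd\tau\le C\;.
\end{equation}
Since $X^\nu\le1+X^3$, the claim follows.

\medskip\noindent\emph{Step 4: the contradiction.} By the Cauchy-Schwarz inequality, (\ref{decay}) and Step~3,
\begin{equation}
\left(\int_\Sigma WH\,\dd\mu_1\right)^2\le Q\int_\Sigma\frac{WH}{z}\,\dd\mu_1\longrightarrow0\;.
\end{equation}
Since $\dot W=WH(3-z)$, we obtain
\begin{equation}
\frac{\dd}{\dd t}\int_\Sigma W\,\dd\mu_1=3\int_\Sigma WH\,\dd\mu_1-Q\longrightarrow-Q<0\;.
\end{equation}
The integral of the positive function $W$ would eventually be negative. This proves Result~3.

For $\omega>-1$ the sign hypothesis is automatic. In that range (\ref{lam}) holds with $\lambda<0$, so $z$ would diverge in finite time if it were ever nonnegative.

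\subsection{\label{sec:4.4}Comparison with the present universe}
The accelerating model of Ref.~\cite{AH} has $-3/2<\omega<-1$, $p_4<0$ and $p_0+p_4<-2$, with $p_0$ slightly below $2$. Since $\wS\le-3/2$, Result~1 excludes it. The discrepancy comes from the Kasner relations
\begin{equation}
\sum_{j=0}^4p_j=1\;,\qquad\sum_{j=1}^4p_j^2=1+kp_0^2\;.
\end{equation}
The second is recorded in Ref.~\cite{AH} but is not imposed on the ranges plotted there. Acceleration gives $p_1+p_2+p_3>3$, hence $p_1^2+p_2^2+p_3^2>3$ and $kp_0^2>2$. With $k<1/2$ this forces $|p_0|>2$. Result~1 shows further that no other exponents, spatial curvature or time-dependent shear can repair the model within the class (\ref{acc}).

There is also an observational obstacle for every $\omega$. By (\ref{trap}), each accelerating uniform solution has
\begin{equation}
\dot G/G>2H
\end{equation}
for all $t\ge1$. One may prefer the identification $G\propto1/\varphi$ used in Ref.~\cite{AH}. Writing (\ref{q}) as $3q=\sigma+(\omega+2)x^2+z(2x+3)$ then gives $\dot G/G>3H/2$ for $\omega\ge-2$. Today $H\approx7\times10^{-11}\,\mathrm{yr}^{-1}$, while lunar laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,\mathrm{yr}^{-1}$ \cite{LLR}. If the local coupling follows the cosmological one, these universes miss the measured range by about four orders of magnitude.

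\section{\label{sec:5}Conclusions}
We have found the exact couplings for which the MBDT admits lasting acceleration, alone or together with the NEC, a shrinking extra dimension, or a shrinking extra dimension and dark-energy-like matter. The classification holds for any spatial geometry when the scalars depend on time only. Three of its four thresholds also hold for compact universes without symmetry, under the hypotheses of Result~3.

For uniform solutions with a shrinking extra dimension, two of the bounds have a direct physical meaning. Lasting acceleration requires $\omega<-4/3$, so the 5D scalar is a ghost. Dark-energy-like induced matter requires $\omega<-3/2$, which also violates the weaker 4D condition used in Refs.~\cite{PdL,AH}. A growing extra dimension permits such matter without ghosts, but not permanently.

The bounds concern $l$-independent solutions whose acceleration continues forever in the sense of (\ref{acc}). They do not cover a finite period of acceleration, expansion with $q<-1$, or acceleration that fades with $q\to0$. We have not determined whether the monotonicity of $\varphi h$ can be dropped from Result~3 when $\omega\le-1$. Nor have we extended the threshold $\wS$ to inhomogeneous scalars, for which the induced potential need not exist.

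\section*{Data availability}
The work is analytic, and no data were generated.

\end{document}
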